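\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,shuffle}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\QB}{\QQ\langle\B\rangle}
\newcommand{\QX}{\QQ\langle\X\rangle}
\newcommand{\QY}{\QQ\langle\Y\rangle}
\newcommand{\Zf}{\mathcal{Z}^f}
\newcommand{\Gf}{\mathcal{G}^{\operatorname{f}}}
\newcommand{\symb}{\operatorname{f}}
\newcommand{\bst}{\ast_b}
\newcommand{\zsh}{\zeta^f_{\shuffle}}
\newcommand{\zst}{\zeta^f_{\ast}}
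\newcommand{\DM}{\operatorname{DM}}
\newcommand{\BM}{\operatorname{BM}}

\title[The projection onto formal multiple zeta values]{A short proof of the projection from formal multiple Eisenstein series onto formal multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Burmester showed that the algebra $\Zf$ of formal multiple zeta values is a quotient of the $\tau$-invariant balanced quasi-shuffle algebra $\Gf$, by embedding one affine scheme into another. We prove this theorem, including the formula for the projection, directly on words. On the words which matter, $\tau$ just exchanges two multiple zeta indices. The $\tau$-invariance of the projection then says that two power series in one variable commute. Read backwards, the argument also gives the kernel, which Bachmann, van Ittersum and Matthes determined by means of bimoulds.
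\end{abstract}

\maketitle

\section{Introduction}

\noindent
For integers $k_1\geq2$ and $k_2,\ldots,k_d\geq1$, the convergent series
\[\zeta(k_1,\ldots,k_d)=\sum_{n_1>\dots>n_d>0} n_1^{-k_1}\cdots n_d^{-k_d}\]
is called a \emph{multiple zeta value}. A product of two such numbers can be expanded by the stuffle rule or by the shuffle rule. After regularization, the two expansions lead to the \emph{extended double shuffle relations} (\cite{ikz}, \cite{rac}), which are expected to imply all other relations. Imposing them on symbols gives the algebra $\Zf$ of \emph{formal multiple zeta values}.

Multiple zeta values are the constant terms of \emph{multiple Eisenstein series} (\cite{gkz}) and the limits of \emph{multiple $q$-zeta values} for $q\to1$. Conjecturally, the relations among these series are governed by one product and one involution. The corresponding algebra $\Gf$ of \emph{formal multiple Eisenstein series} is due to Bachmann and van Ittersum (\cite{bim}) and, in the balanced form used here, to Burmester (\cite{bu}). The two forms are matched in \cite[Theorem 7.10]{bu2}.

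We know of two proofs that $\Zf$ is a quotient of $\Gf$. The one in \cite{bim}, with an appendix by Matthes, works with bimoulds and also finds the kernel; see also \cite[Section 7.3.4]{ba}. The one in \cite{bu} passes to the completed duals of three Hopf algebras, shows that $\Zf$ and $\Gf$ represent affine schemes $\DM$ and $\BM$ of grouplike series, embeds $\DM$ into $\BM$, and returns to algebras by Yoneda's Lemma. In this note we give a proof which needs only two elementary lemmas on words.

\medskip\noindent
\textbf{Main results.} Let $\B^*$ be the set of words in $\B=\{b_0,b_1,b_2,\ldots\}$, including the empty word $\1$, and let $\QB$ be its $\QQ$-span. The \emph{balanced quasi-shuffle product} $\bst$ is the commutative, associative product with unit $\1$ determined by
\[b_iw\bst b_jw'=b_i(w\bst b_jw')+b_j(b_iw\bst w')+\delta_{ij>0}\, b_{i+j}(w\bst w').\]
The words which do not begin with $b_0$ span a subspace $\QB^0$. They are permuted by the involution
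\[\tau(b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d})=b_{m_d+1}b_0^{k_d-1}\cdots b_{m_1+1}b_0^{k_1-1}\qquad (k_i\geq1,\ m_i\geq0).\]

\begin{defi*}[{\cite[Definition 4.1]{bu}}]
The algebra $\Gf$ is the quotient of $(\QB,\bst)$ by the ideal generated by $b_0$ and all $w-\tau(w)$ with $w\in\QB^0$. The quotient map is written $\symb$.
\end{defi*}

\noindent
We prove the main theorem of Burmester's paper, \cite[Theorem 7.4]{bu}, in full.

\begin{thm*}[Theorem \ref{main}]
The assignment
\[\symb(w)\longmapsto\sum_{w=w_1w_2}\zsh(\pi_\X(w_1))\,\zst(\pi_\Y(w_2))\qquad(w\in\B^*)\]
defines a surjective algebra morphism $p:\Gf\to\Zf$.
\end{thm*}

\noindent
Here $\zsh$ and $\zst$ are the shuffle and stuffle regularized formal multiple zeta values. The map $\pi_\X$ reads a word in $b_0,b_1$ backwards, the map $\pi_\Y$ keeps a word in $b_1,b_2,\ldots$ as it is, and both send all other words to zero.

The idea of the proof is as follows. Call a letter $b_k$ \emph{large} if $k\geq2$, and call a word \emph{crossed} if a large letter stands somewhere to the left of a letter $b_0$. For a crossed word, every term of the above sum is zero. Any other word in $\QB^0$ is described by a triple $(u,n,v)$ of two admissible indices and an integer, and $\tau$ turns this triple into $(v,n,u)$. The sum is then the coefficient of $t^n$ in a product $S_u(t)\,C(t)\,S_v(t)$ of power series over $\Zf$, which is symmetric in $u$ and $v$.

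The same two lemmas give the balanced version of \cite[Theorem 1.1]{bim}.

\begin{thm*}[Theorem \ref{kernel}]
The kernel of $p$ is generated by $\symb(b_1)$ and the classes of the crossed words.
\end{thm*}

\noindent
Several ingredients come from earlier work. The formula for $p$ is Burmester's. Lemma \ref{product} is standard (cf.\ \cite[Section 3]{h}, \cite[Proposition 5.4]{bu}) and is the word form of her multiplication of grouplike series. A correction factor placed between two copies of the shuffle regularized values occurs in \cite[Section 4]{bb} and in the proof of \cite[Theorem 7.2]{bu}, and related products describe the limits $q\to1$ in \cite{bi}. Crossed words are the balanced counterpart of the generators of the kernel in \cite{bim}. Our contribution is to discard these words at the outset and to use the normal form $(u,n,v)$ of Lemma \ref{normal form} for the others. With it, no dual Hopf algebras, non-commutative series, bimoulds or schemes are needed, and the embedding $\DM\hookrightarrow\BM$ becomes a corollary. No result of the papers just mentioned is assumed in the proofs.

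\medskip\noindent
\textbf{Structure of the paper.} Section \ref{sec Zf} fixes the definition of $\Zf$. Section \ref{sec words} contains the two lemmas, and Section \ref{sec projection} deduces the main theorem. Section \ref{sec kernel}, on which the main theorem does not depend, treats the kernel and the affine schemes.

\section{The algebra $\Zf$} \label{sec Zf}

\noindent
This section contains only definitions. Throughout, $R$ is a commutative $\QQ$-algebra with unit, and a \emph{character} is a unital algebra morphism with values in $R$.

Let $\X=\{x_0,x_1\}$ and $\Y=\{y_1,y_2,\ldots\}$. The \emph{shuffle product} $w\shuffle w'$ of $w,w'\in\X^*$ is the sum over all interleavings of $w$ and $w'$ which keep the order of the letters within each word. The \emph{stuffle product} $w\ast w'$ of $w,w'\in\Y^*$ is defined likewise, except that a letter $y_i$ of $w$ and a letter $y_j$ of $w'$ may also share a position, where they merge into $y_{i+j}$. A linear map on $\QX$ is evaluated on $\Y^*$ by substituting $x_0^{k-1}x_1$ for $y_k$.

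A word in $\Y^*$ is \emph{admissible} if it does not begin with $y_1$; in particular, $\1$ is admissible. Each word in $\Y^*$ is uniquely of the form $y_1^nv$ with $n\geq0$ and $v$ admissible. So a linear map $\psi:\QY\to R$ is the same as the family of power series
\[\psi[v]=\sum_{n\geq0}\psi(y_1^nv)\,t^n\in R[[t]],\qquad v\text{ admissible}.\]
For a character $\phi$ of $(\QX,\shuffle)$, define the linear map $\phi_\ast:\QY\to R$ by
\begin{equation}\label{comparison}
\phi_\ast[v]=C_\phi\cdot\phi[v],\qquad C_\phi=\exp\Bigg(\sum_{k\geq2}\frac{(-1)^{k-1}}{k}\phi(y_k)\,t^k\Bigg).
\end{equation}
Note that $\phi_\ast=\phi\circ\id_\ast$, where $\id$ is the identity of $(\QX,\shuffle)$.

\begin{defi}\label{def Zf}
A character $\phi$ of $(\QX,\shuffle)$ satisfies the \emph{extended double shuffle relations} if $\phi(x_0)=\phi(x_1)=0$ and $\phi_\ast$ is a character of $(\QY,\ast)$. The algebra $\Zf$ is the quotient of $(\QX,\shuffle)$ by these relations, that is, by the ideal generated by $x_0$, $x_1$ and
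\[\id_\ast(w\ast w')-\id_\ast(w)\shuffle\id_\ast(w')\qquad(w,w'\in\Y^*).\]
We write $\zsh:\QX\to\Zf$ for the quotient map and put $\zst=(\zsh)_\ast$.
\end{defi}

\noindent
This is Racinet's form of the relations, and it is the one used in \cite[Definitions 2.3 and 2.4]{bu}. There \eqref{comparison} is written as left multiplication of a generating series by $C_\phi$, with $y_1$ in place of $t$.

\section{Words in the balanced quasi-shuffle algebra} \label{sec words}

\noindent
We prove one lemma about the product $\bst$ and one about the involution $\tau$.

Unfolding the recursion shows that $w\bst w'$ is the sum over all interleavings of $w$ and $w'$ in which, as for the stuffle product, letters may merge, except that $b_0$ never does. We identify $(\QY,\ast)$ with a subalgebra of $(\QB,\bst)$ through $y_k=b_k$.

The linear map $\pi_\Y:\QB\to\QY$ fixes the words without $b_0$ and kills the others. The linear map $\pi_\X:\QB\to\QX$ kills the words with a large letter, and is otherwise given by $b_{\varepsilon_1}\cdots b_{\varepsilon_n}\mapsto x_{\varepsilon_n}\cdots x_{\varepsilon_1}$. The \emph{convolution} of linear maps $\alpha,\beta:\QB\to R$ is the sum over all cuts of a word,
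\[(\alpha\star\beta)(w)=\sum_{w=w_1w_2}\alpha(w_1)\beta(w_2)\qquad(w\in\B^*).\]

\begin{lem}\label{product}
\textup{(i)} The maps $\pi_\X$ and $\pi_\Y$ are algebra morphisms from $(\QB,\bst)$ onto $(\QX,\shuffle)$ and $(\QY,\ast)$.

\noindent
\textup{(ii)} Let $\beta$ be a character of $(\QB,\bst)$. A linear map $\alpha$ is a character if and only if $\alpha\star\beta$ is one.
\end{lem}

\begin{proof}
(i) A term of $w\bst w'$ contains $b_0$ exactly if $w$ or $w'$ does. It contains a large letter exactly if $w$ or $w'$ does or two letters have merged. Finally, reversal of words respects the shuffle product.

(ii) To give an interleaving of $w$ and $w'$ together with a cut is to cut $w$ and $w'$, interleave the left parts, and interleave the right parts. With $D_\alpha(w,w')=\alpha(w\bst w')-\alpha(w)\alpha(w')$, this gives
\[D_{\alpha\star\beta}(w,w')=\sum_{w=w_1w_2,\ w'=w_1'w_2'}D_\alpha(w_1,w_1')\,\beta(w_2)\beta(w_2').\]
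So $D_\alpha=0$ implies $D_{\alpha\star\beta}=0$. The converse follows by induction on the total length, as the term with $w_2=w_2'=\1$ is $D_\alpha(w,w')$. Moreover, $(\alpha\star\beta)(\1)=\alpha(\1)$.
\end{proof}

\begin{lem}\label{normal form}
\textup{(i)} The uncrossed words in $\QB^0$ are the words $\tau(u)\,b_1^n\,v$ with $n\geq0$ and $u,v\in\Y^*$ admissible, and
\[\tau\big(\tau(u)\,b_1^n\,v\big)=\tau(v)\,b_1^n\,u.\]
Hence $\tau$ permutes the uncrossed words in $\QB^0$, and so also the crossed ones.

\noindent
\textup{(ii)} Let $\phi:\QX\to R$ and $\psi:\QY\to R$ be linear, and let $P=(\phi\circ\pi_\X)\star(\psi\circ\pi_\Y)$. Then $P$ vanishes on crossed words, and for admissible $u,v$ we have
\begin{equation}\label{factorization}
\sum_{n\geq0}P\big(\tau(u)\,b_1^n\,v\big)\,t^n=\phi[u]\cdot\psi[v].
\end{equation}
\end{lem}

\begin{proof}
By its definition, $\tau$ reverses concatenation products in $\QB^0$, fixes $b_1$, and satisfies
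\begin{equation}\label{tau on Y}
\tau(b_{k_1}\cdots b_{k_d})=b_1b_0^{k_d-1}\cdots b_1b_0^{k_1-1}\qquad(k_i\geq1).
\end{equation}

(i) By \eqref{tau on Y}, the words $\tau(u)$ with $u\neq\1$ admissible are exactly the words in $b_0,b_1$ which begin with $b_1$ and end with $b_0$. So $\tau(u)b_1^nv$ is uncrossed. Conversely, cut an uncrossed word in $\QB^0$ after its last $b_0$, or at its beginning if there is no $b_0$. The left part is some $\tau(u)$, and the right part is some $b_1^nv$. The displayed formula holds because $\tau$ is an involution which reverses products and fixes $b_1$.

(ii) A cut contributes to $P(w)$ only if every $b_0$ lies to its left and every large letter to its right. A crossed word has no such cut. For $\tau(u)b_1^nv$, these are the cuts into $\tau(u)b_1^i=\tau(y_1^iu)$ and $y_1^jv$ with $i+j=n$. By \eqref{tau on Y}, such a cut contributes $\phi(y_1^iu)\,\psi(y_1^jv)$.
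\end{proof}

\section{The projection from $\Gf$ onto $\Zf$} \label{sec projection}

\noindent
We now apply the two lemmas to $\phi=\zsh$ and $\psi=\zst$.

\begin{thm}\label{main}
The assignment
\[\symb(w)\longmapsto\sum_{w=w_1w_2}\zsh(\pi_\X(w_1))\,\zst(\pi_\Y(w_2))\qquad(w\in\B^*)\]
defines a surjective algebra morphism $p:\Gf\to\Zf$.
\end{thm}

\begin{proof}
Put $\phi=\zsh$. The sum is $P(w)$ for $P=(\phi\circ\pi_\X)\star(\phi_\ast\circ\pi_\Y)$. This is a character by Lemma \ref{product}, and $P(b_0)=\phi(x_0)=0$. By \eqref{factorization} and \eqref{comparison}, the series
\[\sum_{n\geq0}P\big(\tau(u)\,b_1^n\,v\big)\,t^n=\phi[u]\cdot C_\phi\cdot\phi[v]\]
is symmetric in the admissible words $u$ and $v$. By Lemma \ref{normal form}, this means that $P(\tau(w))=P(w)$ for all uncrossed words $w\in\QB^0$, while for crossed words both sides are zero. So $P$ induces an algebra morphism $p$ on $\Gf$.

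Let $w\in\X^*$ not begin with $x_1$. Its reversal, written in $b_0,b_1$, is empty or ends with $b_0$, so $P$ sends it to $\phi(w)$. These values span $\Zf$. Indeed, $x_1\shuffle x_1^nw$ is killed by $\phi$ and equals $(n+1)x_1^{n+1}w$ plus words with exactly $n$ leading letters $x_1$, so induction on $n$ applies. Hence $p$ is surjective.
\end{proof}

\begin{ex}
The words $b_1b_0b_1b_3$ and $\tau(b_1b_0b_1b_3)=b_1b_0^2b_1b_2$ belong to the triples $(y_2,1,y_3)$ and $(y_3,1,y_2)$. As $C_\phi=1+O(t^2)$, both are sent to
\[\zsh(y_1y_2)\,\zsh(y_3)+\zsh(y_2)\,\zsh(y_1y_3).\]
\end{ex}

\begin{rem}
In the arXiv version of \cite{bu}, the surjectivity of $p$ is inferred from the injectivity of the induced map on $R$-valued points. For general algebras this inference needs a further argument, as the inclusion $\QQ[x]\subset\QQ[x,x^{-1}]$ shows. The last paragraph of the proof avoids it.
\end{rem}

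\section{The kernel and the affine schemes $\DM$ and $\BM$} \label{sec kernel}

\noindent
We now run the argument backwards and recover the extended double shuffle relations from $\tau$-invariance. Compared with \cite[Theorem 1.1]{bim}, the kernel has the additional generator $\symb(b_1)$, because of the normalization $\zsh(x_1)=0$.

\begin{thm}\label{kernel}
The kernel of $p$ is the ideal $J$ generated by $\symb(b_1)$ and the classes of the crossed words.
\end{thm}

\begin{proof}
Since $\zst(y_1)=\zsh(x_1)=0$, Lemma \ref{normal form} (ii) gives $J\subset\ker p$. Let $\chi:\QB\to\Gf/J$ be the quotient map and $\psi$ its restriction to $\QY$. The recursion
\[\alpha(w)=\chi(w)-\sum_{w=w_1w_2,\ \1\neq w_2\in\Y^*}\alpha(w_1)\psi(w_2)\]
defines a linear map with $\chi=\alpha\star(\psi\circ\pi_\Y)$, which is a character by Lemma \ref{product}.

We claim that $\alpha$ kills all words with a large letter. By induction on the length, the recursion shows that $\alpha$ vanishes on non-empty words in $\Y^*$ and on crossed words; in the second case, every $w_1$ in the sum is again crossed. It remains to treat the words $ab_0b_1^nv$ with $a\in\B^*$ and $v\neq\1$ admissible. Sorting interleavings by the position of the last $b_0$ gives
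\[ab_0\bst b_1^nv=ab_0b_1^nv+\sum_{i=1}^n(a\bst b_1^i)\,b_0b_1^{n-i}v+\text{crossed words}.\]
As $\alpha(b_1^nv)=0$, the character $\alpha$ kills the left-hand side. The claim follows by induction on $n$, for all $a$ at once.

Thus $\alpha=\phi\circ\pi_\X$ for a character $\phi$ of $(\QX,\shuffle)$. It satisfies $\phi(x_0)=\chi(b_0)=0$ and $\phi(x_1^n)=\alpha(b_1^n)=0$ for $n\geq1$. By Lemma \ref{normal form}, the $\tau$-invariance of $\chi$ gives $\phi[u]\psi[v]=\phi[v]\psi[u]$ for all admissible $u,v$. Taking $u=\1$, we find
\[\psi[v]=\psi[\1]\cdot\phi[v].\]
At $t=0$ this shows $\psi(y_k)=\phi(y_k)$ for $k\geq2$, and we also have $\psi(y_1)=0$. Next we use Newton's identity
\[n\,y_1^n=\sum_{k=1}^n(-1)^{k-1}\,y_k\ast y_1^{n-k}.\]
It holds by telescoping, since $y_k\ast y_1^{n-k}=A_k+A_{k+1}$ with $A_k=\sum_{i+j=n-k}y_1^iy_ky_1^j$ and $A_{n+1}=0$. Applying $\psi$, we see that $\psi[\1]$ and $C_\phi$ have the same logarithmic derivative. Both have constant term $1$, so they are equal.

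Therefore $\phi_\ast=\psi$ is a character, and $\phi$ satisfies the extended double shuffle relations. We obtain an algebra morphism $s:\Zf\to\Gf/J$ with $s\circ\zsh=\phi$ and $s\circ\zst=\psi$. Then $s\circ p\circ\symb=\chi$, so $\ker p\subset J$.
\end{proof}

\noindent
Let $\DM(R)$ be the set of characters of $(\QX,\shuffle)$ which satisfy the extended double shuffle relations. Let $\BM(R)$ be the set of characters of $(\QB,\bst)$ which kill $b_0$ and are $\tau$-invariant on $\QB^0$. If linear maps are written as generating series, characters become grouplike series and $\star$ becomes concatenation. So these are the sets of \cite[Definitions 2.4 and 6.1]{bu}, and the next statement contains \cite[Theorem 7.2]{bu}.

\begin{cor}
The rule $\theta(\phi)=(\phi\circ\pi_\X)\star(\phi_\ast\circ\pi_\Y)$ defines a closed immersion $\theta:\DM\to\BM$. The image of $\DM(R)$ consists of those elements of $\BM(R)$ which vanish on $b_1$ and on all crossed words.
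\end{cor}

\begin{proof}
By definition, $\DM(R)$ and $\BM(R)$ are the sets of characters of $\Zf$ and $\Gf$, and $\theta$ is composition with $p$. Now apply Theorems \ref{main} and \ref{kernel}.
\end{proof}

\noindent
\textbf{Outlook.} Bachmann and Burmester have recently constructed a coproduct on $\Gf$ modulo the ideal generated by $\symb(b_2),\symb(b_4),\symb(b_6)$, using bimoulds (\cite{bb2}). It would be interesting to know whether Lemma \ref{normal form} leads to an equally direct comparison with Goncharov's coproduct for formal multiple zeta values.

\end{document}
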